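\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,algorithm,algpseudocode}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\alg}{\textsf{ALG}}
\newcommand{\ota}{\textsf{OTA}\xspace}
\newcommand{\lta}{\textsf{LTA}\xspace}
\newcommand{\fomkp}{\textsf{FOMKP}\xspace}
\newcommand{\caly}{\mathcal{Y}}

\title{Optimal Competitive Ratios for the Online Multiple Knapsack Problem
with Finitely Many Knapsacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fractional online multiple knapsack problem with rate limits and
concave values whose marginals vary by a factor $\theta$. For $\theta>1$, the
optimal competitive ratio was known when the number $M$ of knapsacks is at most
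$1+\ln\theta$, and in the limit $M\to\infty$. For aggregate values and identical
knapsacks, we show that for every $M$ and $\theta$ it equals
\[
\max_{1\le k\le M}\ \frac{M+k\ln\theta}{M-k(H_M-H_k)},
\]
where $H_k$ is the $k$th harmonic number. We also find the optimal ratio for
aggregate values and arbitrary capacities when each item can use at most $d$
knapsacks. For arbitrary concave values and capacities, a new layered algorithm
comes within $1/d^2$ of that ratio, is strictly better than the limiting ratio
for every finite $M$, and attains the displayed formula when $M\le1+2\ln\theta$.
This range cannot be extended much: for separable values and unequal capacities,
the formula fails when $M=2+2\ln\theta+1/(M-1)$.
\end{abstract}

\section{Introduction}

Many online allocation tasks require an operator to divide each arriving request
among several limited resources before seeing the next one. Charging electric
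vehicles (EVs) across time slots and placing jobs across data centers are two
examples. Sun \textit{et al.}~\cite{sun} modeled such tasks by the fractional
online multiple knapsack problem (\fomkp). When marginal values vary by a factor
$\theta$, their algorithms for aggregate and for separable values come within an
additive one of the lower bound $1+\ln\theta$.

Two ends of this gap are understood. For separable values, the ratio
$1+\ln\theta$ is attainable if there are $M\le1+\ln\theta$ knapsacks~\cite{lin}.
As $M\to\infty$, the optimal ratio is a larger constant
$\alpha_\infty$~\cite{ma,lin}. Between these ends, the best published guarantee
is $\alpha_\infty$ itself, which does not depend on $M$. This leaves a natural
question: \emph{what is the optimal ratio for a given number of knapsacks?}

\textbf{Contributions of This Paper.}
We answer the question for aggregate values and identical knapsacks, and we
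determine to within a small additive error, in terms of $M$, how far the answer
survives without these hypotheses. We also consider the \emph{degree} $d$, the
largest number of knapsacks that one item can use. Our results are as follows.
\begin{itemize}
\item For aggregate values and $M$ identical knapsacks, we find the optimal
ratio $\alpha_M$ for all $M$ and $\theta$ (Theorem~\ref{thm:identical}).
\item For aggregate values, arbitrary capacities and degree $d$, we find the
optimal ratio $\gamma_d$ for all $d$ and $\theta$ (Theorem~\ref{thm:degree}).
\item For all concave values, including those that are neither aggregate nor
separable, we give an algorithm whose ratio is at most $\gamma_d+1/d^2$ and
strictly below $\alpha_\infty$ (Theorem~\ref{thm:concave}).
\item For all concave values and capacities, we attain $\alpha_M$ when
$M\le1+2\ln\theta$, about twice the range solved in~\cite{lin}
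(Theorem~\ref{thm:small}). We disprove the natural conjecture that $\alpha_M$ is
always attainable, by a counterexample just beyond this range
(Theorem~\ref{thm:counter}).
\end{itemize}

\textbf{Related Work.}
Three lines of work bear directly on ours.

\textit{Online Knapsack and Multiple Inventories.}
Threshold algorithms for online knapsacks go back to Zhou \textit{et
al.}~\cite{zhou}, and lower bounds by rising prices to El-Yaniv \textit{et
al.}~\cite{elyaniv}. Ma and Simchi-Levi~\cite{ma} obtained $\alpha_\infty$ for
linear values and showed that it is tight as $M\to\infty$. Lin \textit{et
al.}~\cite[Proposition~1]{lin} proved that their threshold gives the same
guarantee for separable concave values with rate limits. They also solved the
case $M\le1+\ln\theta$. Their bound for larger $M$, like those of~\cite{sun}, is
independent of $M$ and hence at least $\alpha_\infty$. Our lower bounds combine
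matching instances with rising prices, as in~\cite{ma}, and evaluate the result
at finite size.

\textit{Online Matching.}
For $\theta=1$ the problem is fractional online matching. With identical
capacities, the triangular instance of~\cite{kvv} is the worst case for every
$M$~\cite{feige}. Banerjee \textit{et al.}~\cite{ban1,ban2} prove that
water-filling is minimax optimal for a broad class of objectives of the loads.
With degree $d$, Buchbinder \textit{et al.}~\cite{bjn} obtain a fraction
$1-(1-1/d)^d$ of the optimum using a piecewise linear potential, and Azar
\textit{et al.}~\cite{azar} show that this is tight.
Theorems~\ref{thm:identical} and~\ref{thm:degree} reduce to these values at
$\theta=1$. Our price curve for degree $d$ builds on the potential
of~\cite{bjn}, and our grouping instance follows~\cite{azar}.

\textit{Allocation with Free Disposal.}
Keeping a whole profile of values for each resource is an idea from the free
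disposal model~\cite{feldman,devanur}. Following the offline optimum of a single
resource is the idea of CR-Pursuit~\cite{pursuit,lin}. Our layered algorithm
draws on both. It applies them to values net of the price of the demand
constraint, and it never disposes of anything.

\section{The Fractional Online Multiple Knapsack Problem}

\subsection{Problem Statement}

We use the model of~\cite{sun}. There are $M$ knapsacks with capacities $C_m>0$.
Item $n$ has a size $D_n>0$, rate limits $Y_{nm}$, and a value function $g_n$ on
\[
\caly_n=\Big\{y\in\mathbb R^M:\ 0\le y_m\le Y_{nm},\ \sum\nolimits_m y_m\le D_n\Big\}.
\]
Without loss of generality $Y_{nm}\le D_n$. The goal is to choose
$y_n\in\caly_n$ so as to maximize $\sum_n g_n(y_n)$ subject to
$\sum_n y_{nm}\le C_m$ for all $m$.

\subsubsection{Objective Function}

\begin{ass}\label{ass}
Each $g_n$ is concave and differentiable, $g_n(0)=0$, and all its partial
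derivatives lie in $[L,U]$, where $L>0$.
\end{ass}

We assume this throughout. We scale values so that $L=1$ and $U=\theta$, and
write $\ell=\ln\theta$. A value function is \emph{aggregate} if it depends only
on $\sum_m y_m$, and \emph{separable} if it is a sum of functions of the
individual $y_m$. For $y,y^\circ\in\caly_n$ and $v=\nabla g_n(y)$, concavity gives
\begin{equation}\label{eq:concave}
g_n(y^\circ)\le g_n(y)+v\cdot(y^\circ-y),\qquad g_n(y)\ge v\cdot y .
\end{equation}

\subsubsection{Online Formulation}

The algorithm knows $\theta$ and the capacities, and it fixes $y_n$ when item
$n$ arrives. It is $\alpha$-competitive if the offline optimum $\opt$ and its own
value $\alg$ satisfy $\opt\le\alpha\,\alg$ on every instance. An instance has
\emph{degree $d$} if each item has $Y_{nm}>0$ for at most $d$ knapsacks. We assume
that $d$ is known. The choice $d=M$ is always valid.

Our algorithms are deterministic. Our lower bounds use only linear values. For
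such values, the expected assignments of a randomized algorithm form a
deterministic algorithm with the same value, so the lower bounds cover
randomized algorithms too.

\subsection{Examples}

In EV charging, knapsacks are time slots and values are aggregate. The
capacities are identical if the station has a constant power limit, and $d$ is
the longest stay of a vehicle. In geographical load balancing, values are
separable, and $d$ is the largest number of time--location pairs open to one job.

\section{Algorithms \& Results}

\subsection{Threshold-Based and Layered Algorithms}

The online threshold-based algorithm \ota of~\cite{zhou,sun} keeps the load
$w_m$ of each knapsack. Given an increasing threshold function $\phi$, it assigns
item $n$ by solving
\begin{equation}\label{eq:ota}
\max_{y\in\caly_n}\ g_n(y)-\sum\nolimits_m\int_{w_m}^{w_m+y_m}\phi(u)\,du .
\end{equation}
We use \ota for identical knapsacks with aggregate values. In all other cases we
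use the \emph{layered threshold algorithm} \lta, given in Algorithm~\ref{alg}.

\begin{dfn}[Admissible Curve]
Let $\alpha\ge1$, $\alpha>\ell$, and $\beta=1-\ell/\alpha$. A function
$\phi:\mathbb R\to\mathbb R$ is admissible for $\alpha$ if it is convex and
strictly increasing, $\phi(0)\le0$, and $\phi(u)=e^{\alpha(u-\beta)}$ for
$u\ge\beta$.
\end{dfn}

An admissible curve has $\phi(\beta)=1$, $\phi(1)=\theta$, and
$\phi'\le\alpha\max\{1,\phi\}$. The algorithm views each knapsack as a continuum
of layers $u\in[0,1]$, where layer $u$ has price $\phi(u)$. It records the
occupancy $N_m(u)\le C_m$ of every layer. An item may take at most $Y_{nm}$ from
any one layer.

\begin{algorithm}[t]
\caption{Layered Threshold Algorithm with Price Curve $\phi$ (\lta)}\label{alg}
\begin{algorithmic}[1]
\State set $N_m(u)=0$ for all $m$ and all $u\in[0,1]$;
\While{an item $(D,(Y_m),g)$ arrives}
\State let $r_m(u)=\min\{Y_m,\,C_m-N_m(u)\}$, and for $0\le x\le\int_0^1r_m$ let
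\[
\Gamma_m(x)=\min\Big\{\textstyle\int_0^1\phi z:\ 0\le z\le r_m,\ \int_0^1z=x\Big\};
\]
\State assign a maximizer $y$ of $g(y)-\sum_m\Gamma_m(y_m)$ subject to $\sum_my_m\le D$;
\State let $\mu\ge0$ be a Lagrange multiplier of this constraint, and let $v=\nabla g(y)$;
\State let $b_m=\min\{u\ge0:\phi(u)\ge v_m-\mu\}$, and add $r_m(u)$ to $N_m(u)$ for all $u<b_m$.
\EndWhile
\end{algorithmic}
\end{algorithm}

Each $\Gamma_m$ is convex, so the assignment solves a convex program. Its
optimality conditions say that $\mu(D-\sum_my_m)=0$ and that $y_m$ maximizes
$(v_m-\mu)x-\Gamma_m(x)$. The item therefore takes exactly the layers priced
below $v_m-\mu\le\phi(1)$. Thus $b_m\le1$, and
\begin{equation}\label{eq:kkt}
y_m=\int_0^{b_m}r_m,\qquad v_m-\mu\le\phi(b_m),\ \text{ with equality if }y_m>0 .
\end{equation}
The assignments are feasible, since $y_m\le Y_m$ and the total load of knapsack
$m$ is $\int_0^1N_m\le C_m$.

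\subsection{Key Idea: Reducing the Analysis to One Item and One Continuation}

A single price per knapsack records the best offer it has seen, but not how much
was offered at that price. The layers record both. As a result, a small item
behaves like an item that raises $d$ prices by finite amounts, and a bound on $d$
becomes useful. The analysis then reduces to one finite-dimensional inequality.
For $\mu>0$ write
\[
T(b,q)=\alpha q\,\big(\mu+\phi(b)\big)-\phi(b)+\phi(b-q).
\]

\begin{lem}\label{lem:sufficient}
Let $\phi$ be admissible for $\alpha$. Suppose that
\begin{equation}\label{eq:P}
\sum\nolimits_m T(b_m,q_m)\ge\mu
\end{equation}
for every $\mu>0$ and every family of at most $d$ pairs with
$0<q_m\le b_m\le1$, $\sum_mq_m=1$, and $\mu+\phi(b_m)\ge1$. Then \lta is
$\alpha$-competitive on instances of degree $d$. For aggregate values it suffices
to check families in which all $b_m$ are equal.
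\end{lem}

In the other direction, all our lower bounds end with the same continuation,
which offers rising prices to a chosen set of knapsacks.

\begin{lem}\label{lem:necessary}
Suppose that a deterministic $\alpha$-competitive algorithm has earned $V$ on
some sequence of items. Let $F$ be a set of knapsacks with total capacity $K$ and
total load $W$. If the sequence has a feasible assignment of value $B$ that
avoids $F$, then
\begin{equation}\label{eq:flood}
V-W+K(1-\ell/\alpha)\ge(B+K)/\alpha .
\end{equation}
\end{lem}

\subsection{Summary of Results}

Let $H_k=\sum_{i=1}^k1/i$, and for $d\ge2$ let $\rho=1-1/d$. Define
\[
\alpha_M=\max_{1\le k\le M}\frac{M+k\ell}{M-k(H_M-H_k)},\qquad
\gamma_d=\max_{0\le j\le d-1}\frac{1+\ell\rho^j}{1-j\rho^j/d},
\]
where $j$ and $k$ are integers. Both are at least $1+\ell$. Allowing all $j\ge0$
does not change $\gamma_d$, because $j\rho^j$ is non-increasing for $j\ge d-1$.
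The ratio $\alpha_\infty$ of~\cite{ma,lin} is the root $\alpha>1$ of
$\alpha-\alpha\ln\frac{\alpha}{\alpha-1}=\ell$.

We begin with aggregate values, where the bounds are exact for every $\theta$.

\begin{thm}\label{thm:identical}
For $M$ knapsacks of capacity $C$ and aggregate values, \ota with the threshold
function $\phi(w)=\theta e^{-\alpha_M(1-w/C)}$ is $\alpha_M$-competitive. No
online algorithm has a smaller ratio.
\end{thm}

\begin{thm}\label{thm:degree}
For arbitrary capacities, aggregate values and degree $d\ge2$, \lta with a
suitable curve is $\gamma_d$-competitive. No online algorithm has a smaller ratio
on $M\ge d^{d-1}$ identical knapsacks.
\end{thm}

The next two theorems need only Assumption~\ref{ass}.

\begin{thm}\label{thm:concave}
For arbitrary capacities and degree $d\ge2$, \lta with a suitable curve has a
competitive ratio that is at most $\gamma_d+1/d^2$ and strictly less than
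$\alpha_\infty$. It attains $\gamma_d$ whenever $d(1-\ell/\gamma_d)$ is at distance
at least $2\ln2/\gamma_d$ from every positive integer.
\end{thm}

\begin{thm}\label{thm:small}
For arbitrary capacities and degree $d\le1+2\ell$, \lta with a suitable curve has
competitive ratio at most
\[
\max\Big\{1+\ell,\ \frac{d^2+d(d-1)\ell}{d^2-d+1}\Big\}=\alpha_d .
\]
In particular, if $M\le1+2\ell$, then $\alpha_M$ is the optimal ratio in the worst
case over capacities.
\end{thm}

One might expect $\alpha_M$ to be attainable in all cases. It is not.

\begin{thm}\label{thm:counter}
Let $M\ge3$, and choose $\theta$ so that $M=2+2\ell+1/(M-1)$. For the capacities
$(1,\dots,1,\frac12)$ and separable linear values, the optimal competitive ratio
is strictly greater than $\alpha_M=M/2$.
\end{thm}

The possible excess over $\alpha_M$ is nevertheless small.

\begin{pro}\label{pro:gap}
For all $M$ and $\theta$, we have $\alpha_\infty<\alpha_M+1/M$.
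\end{pro}

With $d=M$, Theorem~\ref{thm:concave} is therefore within $1/M$ of the worst-case
optimum for $M$ knapsacks, in place of the additive one of~\cite{sun}.

\section{Optimal Online Algorithms for Identical Knapsacks}\label{sec:identical}

\subsection{Proof of Theorem~\ref{thm:identical}: Analyzing the Threshold Function}

Scale the capacities to one. Put $\alpha=\alpha_M$ and $\beta=1-\ell/\alpha$, so
that $\phi(u)=e^{\alpha(u-\beta)}$ for all real $u$. We bound $\opt$ by a family of
dual solutions indexed by $t\in[0,\beta)$, and choose $t$ after the run. Let
\[
\psi(u)=\max\{1,\phi(u)\}\cdot\mathbf 1[u>t].
\]

Consider one item. Let $y$ be its assignment, $w_m^+$ the resulting loads, and
$v\in[1,\theta]$ its marginal value at $y$. Let $\mu\ge0$ be the multiplier of the
demand constraint in~\eqref{eq:ota}. We have $v>\mu$, since otherwise $y=0$ and so
$\mu=0$. Define $\tau\le1$ by $\phi(\tau)=v-\mu$. The optimality conditions give
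\[
y_m>0\ \Rightarrow\ w_m^+\le\tau,\qquad y_m<Y_m\ \Rightarrow\ w_m^+\ge\tau .
\]
In particular, no capacity is exceeded. Also $v\ge\psi(\tau)$. If the demand
constraint is slack, then $\mu=0$ and $\tau\ge\beta$, so $v=\psi(\tau)$. Hence every
feasible assignment $y^\circ$ of this item satisfies
\[
g(y^\circ)-g(y)\le v\sum_m(y^\circ_m-y_m)\le\psi(\tau)\sum_m(y^\circ_m-y_m)
\le\sum_m\psi(w_m^+)(y^\circ_m-y_m).
\]
Let $W_m$ be the final loads. Summing over items and using that $\psi$ is
non-decreasing gives
\[
\opt-\alg\le\sum_m\Big(\psi(W_m)-\int_0^{W_m}\psi\Big).
\]
Moreover, $v\ge\max\{1,\phi(w_m^+)\}$ whenever $y_m>0$, so~\eqref{eq:concave} gives
$\alg\ge\sum_m\int_0^{W_m}\max\{1,\phi\}$.

Put $\nu(t)=|\{m:W_m>t\}|$ and $A(t)=\sum_m\min\{W_m,t\}=\int_0^t\nu$. For
$W\ge\beta$ we have $\phi(W)-1=\alpha\int_\beta^W\phi$, so the load above $\beta$
cancels when the last two bounds are combined. A knapsack with $W_m>t$ then
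contributes $1+t-\alpha\min\{W_m,\beta\}$, and any other knapsack contributes
$(1-\alpha)W_m$. Thus
\[
\opt-\alpha\,\alg\le\nu(t)+A(t)-\alpha A(\beta)\qquad\text{for all }t\in[0,\beta).
\]
It remains to show that $Z=\inf_{0\le t<\beta}(\nu(t)+A(t))$ is at most
$\alpha A(\beta)$. Note that $Z\le\nu(0)\le M$.

Let $H(x)=\int_0^x dy/\lceil y\rceil$, the concave piecewise linear interpolation
of the harmonic numbers. Let $a=1-1/\alpha$ and $E(x)=H(x)-H(ax)$. Suppose that
$A(\beta)<Z/\alpha$. Since $\nu(t)$ is an integer,
$\nu(t)\ge\lceil Z-A(t)\rceil$. Thus $H(Z-A(t))$ decreases at rate at least one on
$[0,\beta)$, and
\[
\beta\le H(Z)-H(Z-A(\beta))<E(Z).
\]
We obtain a contradiction by showing that $E(Z)\le E(M)\le\beta$.

For the first inequality, $E$ is convex on each interval $[i,i+1]$ with $i$ an
integer. It therefore suffices to prove $E(i)\le E(i+1)$, that is,
$H(ai+a)-H(ai)\le1/(i+1)$. As a function of $a\in[0,1]$, the left side is convex
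between consecutive multiples of $1/(i+1)$. It vanishes at $a=0$, and at
$a=k/(i+1)$ with $k\ge1$ it equals $a/k=1/(i+1)$. This proves the claim.

For the second inequality, take $k=\max\{1,\lceil aM\rceil\}$. Then
$E(M)=H_M-H_k+1-aM/k$. The statement that $\alpha$ is at least the $k$th term in
the definition of $\alpha_M$ rearranges to
\begin{equation}\label{eq:kth}
k(H_M-H_k+1-\beta)\le aM,
\end{equation}
which is $E(M)\le\beta$. This proves the upper bound.

\subsection{Proofs of the Lower Bounds in Theorems~\ref{thm:identical} and~\ref{thm:degree}}

\begin{proof}[Proof of Lemma~\ref{lem:necessary}]
Continue the sequence with batches $i=0,\dots,J$. For each $m\in F$, batch $i$
contains an item of size $C_m$ that can use only knapsack $m$ and has value
$p_i=\theta^{i/J}$ per unit. Let $V_i$ be the algorithm's value after batch $i$.
The instance may stop there, so $V_i\ge(B+Kp_i)/\alpha$. The batches use volume at
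most $K-W$, and hence
\[
V+K-W\ge V_0+\sum_{i=1}^J\frac{V_i-V_{i-1}}{p_i}.
\]
Each $V_i$ has a non-negative coefficient on the right. The right side is
therefore at least $\big(B+K+KJ(1-\theta^{-1/J})\big)/\alpha$. Let $J\to\infty$.
\end{proof}

Start with $n_0=M$ active knapsacks of capacity one, and play rounds
$i=1,\dots,j$. In round $i$, split the $n_{i-1}$ active knapsacks into groups of
size $d_i$. Each group receives an item of size one and unit value, which can be
divided freely within the group. Then deactivate the least loaded knapsack of
each group, leaving $n_i=n_{i-1}(1-1/d_i)$ active.

Let $x_i\le n_{i-1}/d_i$ be the volume accepted in round $i$. Deactivation does not
lower the average active load. The final active set $F$ therefore has load
$W\ge n_j\sum_ix_i/n_{i-1}$, and
\[
V-W\le\sum_ix_i\Big(1-\frac{n_j}{n_{i-1}}\Big)\le M-n_j-n_j\sum_i\frac1{d_i}.
\]
Each item can be placed in the knapsack deactivated from its group, so we may
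take $B=M-n_j$ and $K=n_j$. Lemma~\ref{lem:necessary} gives
\[
\alpha\ge\frac{M+n_j\ell}{M-n_j\sum_i1/d_i}.
\]
The group sizes $M,M-1,\dots,k+1$ give the $k$th term of $\alpha_M$. Taking
$d_i=d$ on $d^j$ of the knapsacks gives the $j$th term of $\gamma_d$. This proves
both lower bounds.

\section{Competitive Algorithms for General \fomkp}\label{sec:general}

\begin{proof}[Proof of Lemma~\ref{lem:sufficient}]
By induction on the items, the final occupancy is
\[
N_m(u)=\min\Big\{C_m,\ \sum\nolimits_{n:\,b_{nm}>u}Y_{nm}\Big\}.
\]
An offline optimum $y^\circ$ thus satisfies
$\sum_{n:\,b_{nm}>u}y^\circ_{nm}\le N_m(u)$. By~\eqref{eq:kkt} and $\phi(0)\le0$, we
have $v_{nm}\le\mu_n+\int_0^{b_{nm}}\phi'$. It follows that
\[
\sum_nv_n\cdot y_n^\circ\le\sum_n\mu_nD_n+\sum_m\int_0^1\phi'N_m
=\sum_n\Big(\mu_nD_n+\sum_m\int_0^{b_{nm}}\phi'r_{nm}\Big).
\]
We claim that every item satisfies
\begin{equation}\label{eq:item}
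\mu D+\sum_m\int_0^{b_m}\phi'r_m\le\alpha\,v\cdot y .
\end{equation}
Given the claim, \eqref{eq:concave} yields
$\opt\le\alg+(\alpha-1)\sum_nv_n\cdot y_n\le\alpha\,\alg$.

Only knapsacks with $y_m>0$ contribute to~\eqref{eq:item}. There are at most $d$ of
them, and they satisfy $\mu+\phi(b_m)=v_m\ge1$. If $\mu=0$, then
$\phi'\le\alpha v_m$ on $[0,b_m]$, which proves~\eqref{eq:item}. If $\mu>0$, put
$q_m=y_m/D$, so that $\sum_mq_m=1$. Since $r_m\le D$ and $\phi'$ is non-decreasing,
\[
q_m\le b_m\quad\text{and}\quad
\int_0^{b_m}\phi'r_m\le D\big(\phi(b_m)-\phi(b_m-q_m)\big).
\]
Now~\eqref{eq:item} follows from~\eqref{eq:P}. For aggregate values all $v_m$
coincide, and so do all $b_m$.
\end{proof}

Two simple conditions on the curve imply~\eqref{eq:P}.

\begin{lem}\label{lem:verify}
Let $\phi$ be admissible for $\alpha$, and put $\Phi=\phi+\alpha-1$. Suppose that
\begin{equation}\label{eq:A}
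\Phi(u-1/d)\ge\rho\,\Phi(u)\qquad\text{for all }u\le\beta .
\end{equation}
Then~\eqref{eq:P} holds when all $b_m$ are equal. If in addition
$\phi'(u)e^{-\alpha u}$ is non-increasing, then~\eqref{eq:P} always holds.
\end{lem}

\begin{proof}
Let all $b_m=b$, and put $v=\mu+\phi(b)\ge1$. Pad the family with $q_m=0$ to have
$d$ terms. Jensen's inequality gives
\[
\sum_m\big(\phi(b)-\phi(b-q_m)\big)\le d\big(\phi(b)-\phi(b-1/d)\big).
\]
If $b\le\beta$, the right side is at most $\Phi(b)$ by~\eqref{eq:A}. If $b>\beta$, it
is at most $\phi'(b)=\alpha\phi(b)$. Both are at most
$\phi(b)+(\alpha-1)v=\alpha v-\mu$, which proves~\eqref{eq:P}. This argument did not
use $q_m\le b$.

Under the additional hypothesis,
\begin{equation}\label{eq:mono}
\partial_bT(b,q)=\phi'(b-q)-(1-\alpha q)\phi'(b)\ge(e^{-\alpha q}-1+\alpha q)\,\phi'(b)\ge0 .
\end{equation}
We may therefore lower every $b_m$ to $\min_mb_m$ and apply the first part.
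\end{proof}

\textbf{Proof of Theorem~\ref{thm:degree}: Aggregate Functions.}
Let $u_j=\beta-j/d$. On $(-\infty,\beta]$, let $\Phi_0$ interpolate the values
$\Phi_0(u_j)=\alpha\rho^j$, $j\ge0$, linearly. Its slope on $[u_{j+1},u_j]$ is
$\alpha\rho^j$. Hence $\Phi_0$ is convex, satisfies~\eqref{eq:A} with equality, and
can be written as
\[
\Phi_0(u)=\max_{j\ge0}\ \alpha\rho^j(1+j/d+u-\beta).
\]
Put $\phi_0=\Phi_0-\alpha+1$, and continue it by $e^{\alpha(u-\beta)}$ beyond
$\beta$. Since $j\rho^j/d\le1/e$, for every $\alpha\ge\gamma_d$ we have
\begin{equation}\label{eq:zero}
\phi_0(0)=\max_{j\ge0}\big\{1+\ell\rho^j-\alpha(1-j\rho^j/d)\big\}
\le-(1-1/e)(\alpha-\gamma_d).
\end{equation}
So $\phi_0$ is admissible for $\alpha=\gamma_d$, and Lemmas~\ref{lem:sufficient}
and~\ref{lem:verify} complete the proof.\hfill$\square$

\medskip
\textbf{Proof of Theorem~\ref{thm:concave}: Concave Functions.}
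We round the corners of $\Phi_0$. Let $\kappa=d\ln(1/\rho)$, which decreases in $d$
and equals $2\ln2$ at $d=2$. Suppose that $\alpha\ge\kappa$ and $\alpha>\ell$, and put
$h=\kappa/(\alpha d)\le1/d$.

At a corner $u_j$ with $j\ge1$, the slope of $\Phi_0$ jumps from $\rho s$ to
$s=\alpha\rho^{j-1}$. On $[u_j+p-h,\,u_j+p]$, replace $\Phi_0$ by an arc with slope
$se^{\alpha(u-u_j-p)}$. This slope rises from $\rho s$ to $s$. There is therefore a
unique $p\in(0,h)$, the same for all $j$, for which the arc can meet $\Phi_0$ at both
ends. The intervals have disjoint interiors and lie to the left of $\beta$. Call the
result $\Phi$, put $\phi=\Phi-\alpha+1$, and continue it beyond $\beta$ as before.

The function $\phi'$ is positive and continuous, and its logarithmic derivative is
piecewise $0$ or $\alpha$. So $\phi$ is convex and $\phi'(u)e^{-\alpha u}$ is
non-increasing. Each arc lies above its end tangents and below its chord, which
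gives
\begin{equation}\label{eq:arc}
0\le\Phi-\Phi_0\le\frac{h(s-\rho s)}4\le\frac{\kappa}{4d^2}.
\end{equation}
If $u$ lies on an arc, then $u-1/d$ is the corresponding point of the next arc,
and~\eqref{eq:A} holds with equality. For any other $u\le\beta$, it follows from
$\Phi(u-1/d)\ge\Phi_0(u-1/d)=\rho\Phi(u)$. By Lemmas~\ref{lem:sufficient}
and~\ref{lem:verify}, \lta is $\alpha$-competitive as soon as $\phi(0)\le0$. We check
this for three choices of $\alpha$.

\textbf{Case I: $\alpha=\gamma_d+1/d^2$.}
The term $j=d-1$ gives $\gamma_d\ge1/(1-\rho^d)\ge4/3$. Hence $\alpha\ge\kappa$: for
$d=2$ use $4/3+1/4>2\ln2$, and for $d\ge3$ use $\kappa\le3\ln\frac32<4/3$. Since
$\kappa/4<1-1/e$, the bounds~\eqref{eq:zero} and~\eqref{eq:arc} give $\phi(0)<0$.

\textbf{Case II: $\alpha$ slightly below $\alpha_\infty$.}
First take $\alpha=\alpha_\infty\ge e/(e-1)>\kappa$. We claim that $\Phi'>\Phi$ on
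$(-\infty,\beta)$. A point outside the interiors of the arcs lies in some
$(u_{j+1},u_j)$, where $\Phi'=\alpha\rho^j>\Phi$. Along an arc, $\Phi'-\Phi$ has
derivative $(\alpha-1)\Phi'>0$. This proves the claim, and so
$\Phi(0)<\alpha e^{-\beta}=\alpha-1$. Thus $\phi(0)<0$, and by continuity the same
holds for a slightly smaller $\alpha$.

\textbf{Case III: $\alpha=\gamma_d$, under the distance condition.}
The condition forces $\kappa/\alpha<1$ and gives $|u_j|\ge h$ for all $j\ge1$. So $0$
lies on no arc, and $\phi(0)=\phi_0(0)\le0$.\hfill$\square$

\medskip
The proof of Theorem~\ref{thm:small} uses a curve with a single corner and
checks~\eqref{eq:P} directly. It is given in Appendix~\ref{app:small}.

\medskip
\textbf{Proof of Theorem~\ref{thm:counter}: Separable Functions.}
Put $\alpha=M/2$, so that $\beta=1-\ell/\alpha=\frac1M+\frac1{M-1}$. The left side
of~\eqref{eq:kth} equals $\sum_{i=1}^k(H_M-H_{i-1}-\beta)$. It is largest at
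$k=M-1$, where it equals $M-2=M(1-1/\alpha)$. Hence $\alpha_M=M/2$.

Let $k=M-1$ be the number of large knapsacks, and let
$\epsilon=\min\{\theta-1,1/(2k)\}>0$. The first two items each have size $\frac12$ and
can be divided freely among all knapsacks. All their values per unit are $1$, except
that the second item has value $1+\epsilon$ in the small knapsack. Suppose that an
$\alpha$-competitive algorithm puts $w$ of the first item and $x$ of the second into
the small knapsack.

We apply Lemma~\ref{lem:necessary} three times. Each time, $F$ contains all large
knapsacks but the least loaded one. Any further item has unit value and can use
exactly the large knapsacks. To simplify~\eqref{eq:flood}, we use the identity
$1/k+(k-1)\beta=k/\alpha$.
\begin{enumerate}
\item Follow the first item by a further item of size $1$. Then
$V-W\le w+(\frac32-w)/k$, $B=\frac32$, and $K=k-1$. This gives $w\ge\frac1{2M}$.
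\item Stop after the first two items, and include the small knapsack in $F$. Then
$V-W\le\epsilon x+(1-w-x)/k$, $B=1$, and $K=k-\frac12$. This gives
$w+(1-k\epsilon)x\le\frac1{2M}$.
\item Follow the first two items by a further item of size $\frac12$. Then
$V-W\le w+(1+\epsilon)x+(\frac32-w-x)/k$, $B=\frac32+\frac\epsilon2$, and $K=k-1$.
This gives $\frac{k-1}k\big(w+x-\frac1{2M}\big)+\epsilon x\ge\frac\epsilon M$.
\end{enumerate}
The first two inequalities force $w=\frac1{2M}$ and $x=0$, which violates the third.
The three instances of~\eqref{eq:flood} depend continuously on $\alpha$, and $(w,x)$
ranges over a compact set. They therefore remain inconsistent for all $\alpha$
slightly above $M/2$.\hfill$\square$

\section{Case Study}

Table~\ref{tab} evaluates the bounds at $\theta=36$, the value used in the EV
experiments of~\cite{sun}. There the guarantees of~\cite{sun} are $4.844$ for
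aggregate values and $5.046$ for separable values, and $1+\ell\approx4.584$. For
$M=24$ hourly slots, the optimal ratio with a constant power limit is $4.683$.
With arbitrary capacities and concave values, our bounds differ by less than $0.005$.

\begin{table}[h]
\centering
\begin{tabular}{l|ccccc}
$M$ & 4 & 6 & 8 & 12 & 24\\\hline
Lower bound $\alpha_M$, attained in Theorem~\ref{thm:identical} & 4.584 & 4.629 & 4.643 & 4.663 & 4.683\\
Aggregate values, any capacities & 4.584 & 4.629 & 4.643 & 4.664 & 4.686\\
Concave values, any capacities & 4.584 & 4.629 & 4.643 & 4.671 & 4.687\\
Previous best, separable values~\cite{ma,lin} & 4.584 & 4.708 & 4.708 & 4.708 & 4.708
\end{tabular}
\caption{Competitive ratios for $\theta=36$ and $d=M$, rounded to three decimals.}\label{tab}
\end{table}

\section{Concluding Remarks}

For aggregate values, we have determined the optimal ratio of \fomkp for every
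number of identical knapsacks and for every degree. For general concave values, the
optimal ratio for degree $d$ is known to within $1/d^2$, and exactly when
$d\le1+2\ln\theta$.

We have not determined the worst-case ratio for $M>1+2\ln\theta$ knapsacks with
arbitrary capacities and values. It lies in $[\alpha_M,\alpha_M+1/M)$, and
Theorem~\ref{thm:counter} shows that it can exceed $\alpha_M$. We do not know whether
either hypothesis of Theorem~\ref{thm:identical} alone is enough to attain
$\alpha_M$. Finally, our lower bounds use particular capacities and arbitrary sets of
available knapsacks. A given unequal capacity vector, or the interval windows of EV
charging, may admit a smaller ratio.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:small}}\label{app:small}

The two terms in the theorem are the terms $k=d$ and $k=d-1$ of $\alpha_d$. Once we
prove the upper bound, the lower bound of Theorem~\ref{thm:identical} with $M=d$ shows
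that their maximum equals $\alpha_d$.

The argument below uses $d$ only as an upper bound on the number of terms
in~\eqref{eq:P}. If $d<1+\ell$, we therefore replace it by the real number $1+\ell$. Put
\[
\delta=\frac{d-1-\ell}{d-1+1/d}\in[0,\tfrac12],\qquad
\alpha=1+\ell+\frac\delta d=d-(d-1)\delta .
\]
This $\alpha$ is the claimed ratio, and $\beta=1-\ell/\alpha=1/d+\delta/\alpha$. From
$\delta\le\frac12$ we get
\begin{equation}\label{eq:facts}
\frac{d+1}2\le\alpha\le d,\qquad \eta_0:=\frac{\alpha^2}d\ge1,\qquad
\frac\alpha d-\delta\ge\frac1{2d}.
\end{equation}
Let $\phi(u)=\alpha u-\delta\min\{u,1/d\}$ for $u\le\beta$, continued by
$e^{\alpha(u-\beta)}$. This curve is admissible. Its slope below $1/d$ is
$\sigma=\alpha-\delta=d(1-\delta)$, and $\phi(1/d)=1-\delta$.

Given $\mu>0$, let $\eta=\alpha/d$ if $\mu\le\delta$, and let
$\eta=\eta_0+\alpha(\mu-\delta)$ otherwise. In both cases
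$\mu\le\eta\le\alpha+\alpha\mu$. We show that
\begin{equation}\label{eq:linear}
T(b,q)\ge\eta q-(\eta-\mu)/d\qquad\text{whenever }0\le q\le b\text{ and }\mu+\phi(b)\ge1 .
\end{equation}
Summing~\eqref{eq:linear} over at most $d$ pairs gives~\eqref{eq:P}, and
Lemma~\ref{lem:sufficient} then proves the theorem.

We first reduce to $b\le\beta$. We have $\phi'(u)\ge\alpha e^{\alpha(u-\beta)}$ for all
$u$, with equality for $u>\beta$. Below $1/d$ this follows from
$\alpha-\delta\ge\alpha e^{-\delta}$. That inequality is trivial for $\delta=0$.
Otherwise $d\ge2$, so $\alpha\ge\frac32$ and
$\alpha(1-e^{-\delta})\ge\frac32\cdot\frac34\delta\ge\delta$. Thus~\eqref{eq:mono} holds
for $b>\beta$, and we may lower such a $b$ to $\max\{\beta,q\}$. If $q>\beta$, then
$\alpha q>\alpha\beta\ge1$, and
\[
T(q,q)=\alpha\mu q+(\alpha q-1)\phi(q)\ge T(\beta,\beta)+(\alpha\mu+\alpha)(q-\beta).
\]
Since $\eta\le\alpha+\alpha\mu$, this case follows from the case $b=q=\beta$.

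Now let $b\le\beta$. Put $\epsilon=\mu+\phi(b)-1\ge0$, $z=\eta-\alpha\epsilon$, and
$x=b-1/d$. Then
\[
\eta q-T(b,q)=\int_{b-q}^b\big(z-\delta\,\mathbf 1[u<1/d]\big)\,du
\le I:=\min\{b,1/d\}\,(z-\delta)^++x^+z^+ .
\]
We must show that $dI\le\eta-\mu$. This is clear if $z<0$, so assume $z\ge0$.

\textbf{Case I: $\mu\le\delta$.}
Here $\phi(b)\ge1-\delta$, so $x\ge0$ and $\alpha x=\epsilon+\delta-\mu$. Also
$z=\alpha(1/d-\epsilon)\le\alpha/d$. If $z\ge\delta$, then
\[
dI\le z-\delta+\alpha x=\eta-\mu-(\alpha-1)\epsilon\le\eta-\mu .
\]
If $z<\delta$, then~\eqref{eq:facts} gives
\[
dI=d(\epsilon+\delta-\mu)(1/d-\epsilon)\le\frac1{4d}+\delta-\mu\le\eta-\mu .
\]

\textbf{Case II: $\mu>\delta$ and $x\ge0$.}
Here $z=\eta_0-\alpha^2x$ and $\eta-\mu\ge\eta_0-\delta$. If $z\ge\delta$, then
$dI\le z-\delta+\alpha^2x=\eta_0-\delta$. If $z<\delta$, then
$dI=dx(\eta_0-\alpha^2x)\le\eta_0/4\le\eta_0-\delta$.

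\textbf{Case III: $\mu>\delta$ and $x<0$.}
Put $\zeta=-x$. Then $\epsilon=\mu-\delta-\sigma\zeta\ge0$ and
$z=\eta_0+\alpha\sigma\zeta\ge\delta$. Since $d(\eta_0-\delta)\ge\sigma$,
\[
dI=(1-d\zeta)(\eta_0-\delta+\alpha\sigma\zeta)
\le\eta_0-\delta+(\alpha-1)\sigma\zeta
\le\eta_0-\delta+(\alpha-1)(\mu-\delta)=\eta-\mu .
\]
This proves~\eqref{eq:linear}.\hfill$\square$

\subsection{Proof of Proposition~\ref{pro:gap}}

For $t\in[0,H_M]$, let
\[
G(t)=\max_{1\le k\le M}k(H_M-H_k+1-t)=\sum_{i=1}^M(H_M-H_{i-1}-t)^+ .
\]
This function is affine between the points $t_k=H_M-H_k$, $0\le k\le M$, and
$G(t_k)=k$. For every integer $i\ge1$,
\[
(i-0.4)(e^{1/i}-1)\ge(i-0.4)\Big(\frac1i+\frac1{2i^2}+\frac1{6i^3}\Big)
=1+\frac{(3i+2)(i-1)}{30i^3}\ge1 .
\]
Hence $e^{1/i}\ge(i+0.6)/(i-0.4)$. Multiplying over $k<i\le M$ shows that
$(M+0.6)e^{-t}\le G(t)+0.6$ at every $t=t_k$. By convexity, the same inequality holds
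on all of $[0,H_M]$.

Take $\alpha=\alpha_\infty$ and $t=1-\ell/\alpha\in(0,1]$, so that
$e^{-t}=1-1/\alpha$. Let $k$ attain $G(t)$, and put $Q=M-k(H_M-H_k)$. The inequality
above becomes $M+k\ell\ge\alpha Q-0.6$. Since
$Q\ge M-k\ln(M/k)\ge(1-1/e)M>0.6M$, we conclude that
$\alpha_M\ge\alpha-0.6/Q>\alpha-1/M$.\hfill$\square$

\end{document}
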